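\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{{\bf The Onset of Stochastic Stabilization\\ in a Compact Hyperbolic Universe}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Photon dynamics in a compact Universe of constant negative curvature is
uniformly hyperbolic. Dettmann, Keating and Prado argued, by analogy with the
Kapitsa pendulum, that random curvature fluctuations of amplitude $A$ and
wavenumber $\omega$ stabilize it when $A$ is of order $\omega$. We find the
threshold for the full nonlinear dynamics in a static, isotropic Gaussian
potential, and prove that it is sharp as $\omega\to\infty$. It is much lower:
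$A_c$ is an explicit multiple of $(\omega/\log\omega)^{1/2}$. Below $A_c$ every
trajectory is uniformly unstable, although the curvature may be large and of
both signs. Above $A_c$ there are conjugate points. In two and three space
dimensions, linearly stable closed orbits first appear at $A_c$. In two
dimensions this is also where ergodicity first fails.
\end{abstract}

A basic question about light in a finite Universe is whether its motion is
chaotic. If space is compact and has constant curvature $K<0$, all photon
trajectories are exponentially unstable, uniformly so (the flow is
\emph{Anosov}), and the dynamics is ergodic \cite{anosov}. Several proposals
concerning the cosmic microwave background rest on this \cite{levin}.

Matter is clumped, however, and the tidal forces it produces can far exceed
those due to $K$. Dettmann, Keating and Prado \cite{dkp} modelled them by a
prescribed forcing $Af(\tau)$ of high frequency $\omega$. Using Kapitsa's
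averaging method \cite{kapitsa}, they found that $K$ is replaced by
$K+A^2\langle v^2\rangle$, where $v=\int f$. For $K=-1$ this predicts
\emph{stochastic stabilization} when $A$ is of order $\omega$, and they inferred
that compact models acquire stable orbits. The argument is heuristic, and it
omits two effects. In an isotropic field $v$ performs a random walk, so
$\langle v^2\rangle$ does not exist. Moreover, a single field acts on all the
trajectories, and some of them meet very unusual parts of it. We show here that
these effects bring stabilization about at a much smaller amplitude, which we
determine exactly to leading order.

The deviation equation with prescribed noise has been studied since Zel'dovich
\cite{zeldovich,fleury}. For white noise it is solved in the one-component case
\cite{halperin} and, recently, for some matrix ensembles \cite{matrix}. These
results concern a typical trajectory. For actual random metrics, Canzani,
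Jakobson and Wigman \cite{cjw} estimated the probability that the curvature
changes sign, and LaGatta and Wehr \cite{lw} studied geodesics in the plane.
Anosov metrics with some positive curvature are known by construction
\cite{gulliver}, and in the absence of hyperbolicity elliptic orbits can be
created by specially chosen perturbations \cite{generic}. We know of no previous
determination of the amplitude at which a random metric loses hyperbolicity or
gains a stable orbit. Our constant comes from the optimal fluctuation of Halperin
and Lax and of Zittartz and Langer \cite{optimal}, and the logarithm arises as it
does for the ground state of a long white-noise potential \cite{mckean}.

We begin with the model. As in \cite{dkp}, the spacetime metric is
\[
ds^2=\mathcal R^2(\tau)\{(1+2\Phi)d\tau^2-(1-2\Phi)g\}.
\]
Here $g$ has curvature $-1$ on a closed orientable manifold
$\mathcal M=\Gamma\backslash\mathbb H^{n+1}$, $n\ge1$, and $\Phi$ is static.
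Photons follow the geodesics of the optical metric $(1-2\Phi)(1+2\Phi)^{-1}g$.
We call these \emph{rays}, and keep the word \emph{geodesic} for $g$. The
potential is a Gaussian superposition of lumps:
\begin{equation}
2\Phi=A\omega^{-2}\phi,\qquad
\phi(x)=\omega^{(n+1)/2}\int_{\mathcal M}\chi(\omega\dist(x,x'))\,W(dx'),
\end{equation}
where $W$ is white noise and $\chi\not\equiv0$ is a smooth, radial, compactly
supported function on $\mathbb R^{n+1}$. The tidal forces thus have size $A$ and
wavenumber $\omega$. Put $\bar\chi(y)=\int\chi(t,y)dt$ for $y\in\mathbb R^n$,
$\sigma^2=\int(\partial_1^2\bar\chi)^2dy>0$, and
\begin{equation}\label{eq:Ac}
\boxed{A_c^2=\frac{4\omega}{3n\sigma^2\log\omega}.}
\end{equation}
We prove the following theorem. \emph{Fix $0<\varepsilon<1/10$. With probability
tending to one as $\omega\to\infty$:}
\begin{itemize}
\item[(i)] \emph{the ray flow is Anosov for all $0\le A\le(1-\varepsilon)A_c$;}
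\item[(ii)] \emph{it has conjugate points, and is not Anosov, for all
$(1+\varepsilon)A_c\le A\le A_c/\varepsilon$;}
\item[(iii)] \emph{for an open interval of amplitudes within $\varepsilon A_c$
of $A_c$ there is a closed ray with a non-real pair of multipliers on the unit
circle. In two and three space dimensions it can be chosen linearly stable, with
all $2n$ multipliers distinct and on the unit circle;}
\item[(iv)] \emph{in two space dimensions the flow is not ergodic for a set of
these amplitudes of positive measure.}
\end{itemize}
The multipliers are the eigenvalues of the linearized return map $P$. By (i) and
(iii), in the physical case $n=2$ the least amplitude at which a stable closed
photon orbit exists is $(1+o(1))A_c$. The phrase `with high probability' will
mean with probability tending to one. All small parameters are fixed before
$\omega\to\infty$.

The first step is to simplify the ray equations near a geodesic $\gamma$. On the
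universal cover, a parallel frame along $\gamma$ gives coordinates $(t,x)$ in
which
\[
g=(1+|x|^2)dt^2+|dx|^2-(x\cdot dx)^2/(1+|x|^2).
\]
Write $x=y/\omega$, $A=\alpha A_c$ and $V(t,y)=A_c\phi(t,y/\omega)$. For
$\alpha\le1/\varepsilon$ and $|y|,|\dot y|\le R$, the optical length element is
$(1+\omega^{-2}\mathcal L)dt$, where
\[
\mathcal L=\tfrac12(|\dot y|^2+|y|^2)-\alpha V+O(\omega^{-2}(1+|V|)^2).
\]
Although $V$ is large, its integrals are not. We therefore use the norm
\[
\|V\|_*=\sup\Big|\int_t^{t'}\partial_y^\beta V(t'',y)\,dt''\Big|
+\omega^{-3/4}\sup|\partial_y^\beta V|,
\]
with suprema over $|t-t'|\le1$, $|y|\le R$ and $|\beta|\le6$.

Suppose that $\|V-h\|_*\le\delta$, where $h(t,y)$ and its $y$-derivatives are
bounded. Divide the $t$-axis into cells of length between $\frac12$ and $1$.
Then $V-h$ is its cell average plus $\partial_te$, where $e$ vanishes at the ends
of the cells. Both the average and $e$ are $O(\delta)$, with six $y$-derivatives.
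Adding the total derivative $\alpha\,de(t,y(t))/dt$ to $\mathcal L$ replaces
$-\alpha\partial_te$ by $\alpha\nabla e\cdot\dot y$. This is an exact form of
Kapitsa's removal of the fast motion. It gives
\begin{equation}\label{eq:L}
\mathcal L=\tfrac12(|\dot y|^2+|y|^2)-\alpha h(t,y)+O(\delta),
\end{equation}
with the error estimated in $C^5$ as a function of $(y,\dot y,\alpha)$.
Hamilton's equations for $z=(y,p)$ are then
\begin{equation}\label{eq:H}
\dot z=\mathsf Hz-(0,\alpha\nabla h)+\mathsf e(t,z,\alpha),\qquad
\mathsf H(y,p)=(p,y),
\end{equation}
with $\mathsf e=O(\delta)$ in $C^3$ as a function of $(z,\alpha)$.

We next record the statistics of $V$. Set
\[
\Lambda^2=4n\log\omega,\qquad \rho=\omega^{-1}\log^2\omega,\qquad
c=\sigma^{-2}\bar\chi*\bar\chi.
\]
The function $c$ is radial, $\partial_1^2c(0)$ and $\partial_1^6c(0)$ are
negative, and
\[
\partial_i\partial_j\partial_k\partial_lc(0)=
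\tfrac13(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\]
Call two geodesic segments \emph{close} if they have tangent lines within
distance $\rho$ of each other. Say that a segment \emph{returns} if it has two
such tangent lines at times differing by at least the injectivity radius.

For bounded, piecewise continuous $f$ of compact support, the variable
$X[f,\beta,y]=\int f\,\partial_y^\beta V(t,y)dt$ is an integral against $W$. Its
kernel is supported within $O(1/\omega)$ of $\gamma$. On the cover the kernel is
\[
A_c\omega^{(n-1)/2}\{f(t')\partial^\beta\bar\chi(y-y')+o(1)\},
\]
where the error is bounded and tends to zero in $L^2(dt'dy')$. Tubes of radius
$O(1/\omega)$ about two unit segments that are not close overlap in a length
$O(1/\omega\rho)$. Such a pair therefore contributes
$O(\Lambda^{-2}\log^{-2}\omega)$ to a covariance. Hence, on a segment of bounded
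length that does not return,
\begin{equation}\label{eq:cov}
\Lambda^2\,\EE\,X[f,\beta,y]X[f',\beta',y']\longrightarrow
\tfrac{16}3\,\partial_y^\beta\partial_{y'}^{\beta'}c(y-y')\int ff'\,dt,
\end{equation}
uniformly in the segment and in bounded $y,y'$. The growth of this variance with
the length of the segment is the random walk mentioned above.

On any segment of bounded length, returning or not, the increments of
$\int^t\partial_y^\beta V$ have variance $O(\Lambda^{-2}(|t-t'|+|y-y'|^2))$.
Also, $\omega^{-3/4}\sup|\partial^\beta_yV|$ has mean $O(\omega^{-1/4})$.
Dudley's entropy bound \cite{at} thus gives $\EE\|V\|_*\to0$ on segments of
length $O(\log\omega)$. We combine this with the Borell--TIS inequality
\cite{at}: if $S$ is a supremum of centred Gaussian variables of variance at most
$(\nu+o(1))\Lambda^{-2}$, and $\EE S\to0$, then for fixed $x>0$
\begin{equation}\label{eq:tail}
\PP(S>x)\le\omega^{-2nx^2/\nu+o(1)}.
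\end{equation}

We also need to know that returns are rare. Suppose that $\gamma$ returns after a
time $t$ with $\rho e^{t/2}\to0$. It cannot return with its direction reversed,
since flowing $\dot\gamma(0)$ and $-\dot\gamma(t)$ for time $t/2$ would put
$\dot\gamma(t/2)$ within $O(\rho e^{t/2})$ of $-\dot\gamma(t/2)$. So, by the
Anosov closing lemma \cite{anosov},
\begin{equation}\label{eq:return}
\dot\gamma(0)\text{ is within $O(\rho)$ of a closed geodesic of length }t+O(\rho).
\end{equation}

We can now prove (i). Fix a large $T$. Taking nets in finitely many
cross-sections of the geodesic flow, choose $O(\omega^{2n})$ geodesic
\emph{windows} $\gamma:[-T,T]\to\mathcal M$ such that every unit vector is within
$1/\omega$ of some $\dot\gamma(t_0)$ with $|t_0|\le1$. By (\ref{eq:return}), only
$O((\omega\rho)^{2n})=\omega^{o(1)}$ of the windows return. In each window let
$h$ be the average of $V$ over cells of a small length $\Delta$, and put
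\[
S_1^2=\int\sup_{|y|\le R}|\nabla h|^2dt,\qquad
S_2^2=\int\sup_{|y|\le R}\|\nabla^2h\|_{\rm op}^2\,dt.
\]
Then $S_2$ is the supremum of $\sum_j\Delta f_j\,\partial_{e_j}^2h(t_j,y_j)$ over
points $y_j$, unit vectors $e_j$ and numbers $f_j$ with $\sum\Delta f_j^2=1$.
Here $t_j$ lies in the $j$th cell. In a window that does not return,
(\ref{eq:cov}) shows that (\ref{eq:tail}) applies to $S_2$ with $\nu=16/3$.
Likewise it applies to $S_1$ with $\nu=\frac{16}3|\partial_1^2c(0)|$, to
$\|V\|_*$ with $\nu=O(1)$, and to $\|V-h\|_*$ with $\nu=O(\Delta)$. In the
returning windows the same holds with larger constants, which suffices because
there are so few of them.

Summing over the windows, we find that for any $R$ and $\delta$, and for small
enough $\Delta$, with high probability $h$ is bounded and
\begin{equation}\label{eq:uniform}
\|V-h\|_*\le\delta,\qquad S_1\le C_1,\qquad S_2\le(1+\delta)\,4/\sqrt3
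\end{equation}
in all windows at once. The constant $C_1$ does not depend on $R$.

Any point of any ray now lies in some window, with $|t_0|\le1$ and
$|z(t_0)|\le C$. Gronwall's inequality applied to (\ref{eq:H}) gives
$|z|\le e^{2T}(C+1+\sqrt{2T}\,C_1)$ for as long as the ray stays in the tube,
provided $\delta$ is small. Choose $R$ to be twice this bound, and then choose
$\delta$. The ray stays in the tube throughout the window.

For $u:\mathbb R\to\mathbb R^n$ put
$\|u\|_{H^1}^2=\int(|\dot u|^2+|u|^2)dt$. The sharp inequality of Sz.-Nagy
\cite{nagy}, applied to $|u|$, is
\begin{equation}\label{eq:nagy}
\int|u|^4dt\le\tfrac3{16}\|u\|_{H^1}^4,
\end{equation}
with equality when $|u|=\sech t$. If $u$ vanishes at the ends of the window, the
second variation of (\ref{eq:L}) along our ray is therefore at least
\[
(1-O(\delta))\|u\|_{H^1}^2-\alpha S_2\Big(\int|u|^4\Big)^{1/2}
\ge(1-\alpha-O(\delta))\|u\|_{H^1}^2.
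\]
For $\alpha\le1-\varepsilon$, the index form $\mathcal Q$ of the optical metric
thus satisfies $\mathcal Q(u)\ge\frac\varepsilon2\int|u|^2$ for every normal
field supported on a piece of ray of length $T$.

Take cut-off functions $\psi_j$ supported on such pieces, with
$\sum\psi_j^2=1$ and $\sum\dot\psi_j^2=O(T^{-2})$. Since
\[
\mathcal Q(u)=\sum_j\mathcal Q(\psi_ju)-\int\sum_j\dot\psi_j^2|u|^2,
\]
for large $T$ we have $\mathcal Q(u)\ge\frac\varepsilon4\int|u|^2$ for all
compactly supported $u$. So there are no conjugate points. Nor is there a nonzero
bounded normal Jacobi field $u$, since $\mathcal Q(\psi u)=\int\dot\psi^2|u|^2$
would tend to zero as the cut-off $\psi$ widened. By Eberlein's theorem
\cite{eberlein}, these two properties imply that the flow is Anosov. This proves
(i).

To show that the threshold is attained we search along closed geodesics. Let
$\mathcal C(L)$ be the set of unoriented prime closed geodesics with lengths in
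$[L-\ell_0,L]$, where $\ell_0$ is small and fixed. By the prime geodesic theorem
\cite{margulis} their number is of order $e^{nL}/L$. They are well separated:
\begin{equation}\label{eq:sep}
\text{tangent lines to distinct strands of $\mathcal C(L)$ are at least }
c_0e^{-L/2}\text{ apart.}
\end{equation}
Indeed, two lifts that violate this stay within $O(c_0)$ of each other for
$|t|\le L/2$. The two elements of $\Gamma$ that translate along them then send
the point at $t=-L/2$ to points at most $\ell_0+O(c_0)$ apart. For small $\ell_0$
and $c_0$ these elements must coincide, and so must their axes. On each
$\gamma\in\mathcal C(L)$, of length $\ell$, we fix an origin, an orientation and
a frame. `Periodic' will always mean periodic up to the holonomy of the frame.

Consider a \emph{profile} $h=\sum f_\beta(t)\partial^\beta c(y)$, supported on a
bounded interval of a closed geodesic of length $O(\log\omega)$ that does not
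return. Define its \emph{cost} by
\[
\mathcal I(h)=\tfrac3{16}\sum_{\beta,\beta'}(-1)^{|\beta|}
\partial^{\beta+\beta'}c(0)\int f_\beta f_{\beta'}\,dt.
\]
Let $\xi$ be the multiple of $\sum(-1)^{|\beta|}X[f_\beta,\beta,0]$ that equals
$1$ when $V=h$. By (\ref{eq:cov}), Gaussian regression on $\xi$ gives, along the
whole closed geodesic,
\begin{equation}\label{eq:reg}
V=\xi\tilde h+V^\perp,\qquad \|\tilde h-h\|_*\to0,\qquad
\Var\xi=\frac{1+o(1)}{\mathcal I(h)\Lambda^2}.
\end{equation}
Here $\tilde h$ is deterministic, $V^\perp$ is independent of $\xi$, and
(\ref{eq:tail}) applies to $\|V^\perp\|_*$ with $\nu=O(1)$. We may also set the
kernel of $\xi$ to zero within $O(1/\omega)$ of any $O(\log\omega)$ unit segments
that are not close to the support of $h$. This changes the kernel by a relative
amount $o(1)$ in $L^2$, so (\ref{eq:reg}) remains true. We call it
\emph{trimming}.

Take $L=2\log(c_0/2\rho)$ and $\mathcal I(h)=1$. By (\ref{eq:sep}), the
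$\omega^{2n-o(1)}$ members of $\mathcal C(L)$ do not return and are not close to
one another. Their variables $\xi$ thus have pairwise correlations $o(1)$. By the
Sudakov--Fernique inequality \cite{at} and concentration, the largest of them
tends to $1$ in probability. The expected number of members with $\xi>1-\eta$ and
$\|V^\perp\|_*>\delta/2$ is at most
$\omega^{2n-2n(1-\eta)^2-\delta^2/C+o(1)}$, which tends to zero if $\eta$ is
small. Hence, for every $\delta>0$, with high probability
\begin{equation}\label{eq:occurs}
\|V-h\|_*\le\delta\ \text{ along the whole of some }\gamma\in\mathcal C(L).
\end{equation}

We apply this to
\[
h_0=q(t)G(y),\qquad G=\partial_1^2c-\mu\,\partial_1c.
\]
Here $q\ge0$ is smooth, is supported in an interval $I=[-T,T]$, satisfies
$\int q^2=16/3$, and approximates $2\sech^2t$ in $L^2$. Let $\alpha_1$ be the
least eigenvalue of $-\ddot u+u=\alpha qu$ on the line, with eigenfunction
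$u_1>0$. For $q=2\sech^2t$ we would have $\alpha_1=1$ and $u_1=\sech t$, so by
(\ref{eq:nagy}) we can arrange that $|\alpha_1-1|<\varepsilon/4$.

When $\mu=0$, the cost of $h_0$ is $1$, $\nabla G(0)=0$, and
$\nabla^2G(0)={\rm diag}(1,\frac13,\ldots,\frac13)$. There is a compactly
supported $u$ with $\int(\dot u^2+u^2-\alpha qu^2)<0$ for all
$\alpha\ge1+\varepsilon$. Given (\ref{eq:occurs}), the ray with $z(0)=0$ has
$z=O(\delta)$ on the support of $u$, so its second variation in the direction
$ue_1$ is negative. It therefore has conjugate points, which an Anosov metric
cannot have \cite{klingenberg}. This proves (ii).

Stable orbits are born in a fold bifurcation, which we obtain by taking $\mu$
small and positive. For small $w\in C(I,\mathbb R^n)$, replace $\alpha\nabla h$
in (\ref{eq:H}) by $qw$. The periodic Green function of $d/dt-\mathsf H$ is
$O(e^{-\dist(t,t')})$, uniformly in $\ell$. The contraction principle therefore
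gives a unique small periodic solution $z$. Let $Y(w,\alpha)$ be its
$y$-component. It describes a closed ray precisely when
\begin{equation}\label{eq:closed}
w=\alpha\nabla G(Y(w,\alpha))\quad\text{on }I.
\end{equation}
As $\delta\to0$ and $\ell\to\infty$, the map $Y$ converges in $C^3$ to
$w\mapsto\frac12\int e^{-|t-t'|}q(t')w(t')dt'$.

In this limit, at $\mu=0$ and $\alpha=\alpha_1$, the linearization of
(\ref{eq:closed}) about $w=0$ has kernel spanned by $u_1e_1$. Write
$w=xu_1e_1+\cdots$ and project by integrating against $qu_1e_1$. This
Lyapunov--Schmidt reduction gives a scalar equation, odd in $(x,\mu)$:
\[
F=a_1(\alpha-\alpha_1)x-a_2x^3+a_3\mu+\cdots=0.
\]
The coefficients $a_1,a_2,a_3$ are positive multiples of $\int qu_1^2$,
$-\partial_1^6c(0)\int qu_1^4$ and $-\partial_1^2c(0)\int qu_1$, and so are
positive. With $x=\mu^{1/3}x'$ and $\alpha-\alpha_1=\mu^{2/3}\alpha'$, the
function $F/\mu$ tends locally in $C^2$ to $a_1\alpha'x'-a_2x'^3+a_3$. This has a
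nondegenerate fold at $x'^3=-a_3/2a_2$. Thus for small fixed $\mu$ there is a
point, with $w$ small and $\alpha$ near $\alpha_1$, at which
\[
F=F_x=0,\qquad F_\alpha F_{xx}\ne0.
\]
Rescale $h_0$ by a factor $1+O(\mu^2)$ to have cost $1$. The fold is then at a
value $\alpha_*$ with $|\alpha_*-1|<\varepsilon/2$. It persists, and is locally
unique, under $C^2$-small changes of the equation. By (\ref{eq:occurs}), with
high probability it occurs in the true dynamics.

At the fold two nondegenerate closed rays merge and disappear. Their fixed-point
indices must cancel, so $\det(1-P)$ has opposite signs on the two branches. Now
$\lambda^{-n}\det(\lambda-P)$ is real for $|\lambda|=1$. Choose $\lambda_0$ on
the upper semicircle that is not a multiplier at the fold. Near the fold, the
sign at $\lambda_0$ is the same on both branches, whereas the sign at $1$ is not.
So on one branch there is a multiplier on the arc between $1$ and $\lambda_0$.
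This proves the first assertion of (iii).

In the one-component case, $n=1$, that ray is already linearly stable. Its
rotation number depends smoothly on $A$ and is not constant, so it is Diophantine
for a set of $A$ of positive measure. By Herman's last geometric theorem
\cite{fk}, a Diophantine elliptic fixed point of a smooth area-preserving map is
surrounded by arbitrarily small invariant circles. These enclose invariant
regions of positive volume, which proves (iv).

The two-component case, $n=2$, requires more, since the second pair of
multipliers is usually far from the unit circle. It is enough to find a fold at
which
\begin{equation}\label{eq:tuned}
|\tr P-2|<1.
\end{equation}
For then the two values of $\lambda+\lambda^{-1}$ at the fold are $2$ and a
number in $(-1,1)$. They remain real and distinct nearby, and the change of sign
of $\det(1-P)$ puts the first below $2$ on one branch. We shall see that
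(\ref{eq:tuned}) is a coincidence of probability about $e^{-\ell}$. There are
about $e^{2\ell}$ closed geodesics on which it might happen.

To produce the coincidence we place a weak rotating shear half way round the
geodesic. Let $\mathsf O_\theta$ be rotation through $\theta$, let
$\Sigma(\theta)=\mathsf O_\theta\,{\rm diag}(1,-1)\,\mathsf O_{-\theta}$, and put
\[
h_1=-3\delta_0\sum_{i,j}\Sigma_{ij}(\theta)\,\partial_i\partial_jc(y)
\quad\text{for}\quad 0\le\theta=\delta_0(t-\ell/2)\le\theta_0,
\]
with $h_1=0$ elsewhere. This profile is even in $y$, has Hessian
$-2\delta_0\Sigma$ at $y=0$, and has cost $O(\theta_0\delta_0)$. Let $J$ be its
support, lengthened by $2$ at each end.

For a solution $(u,u')$ of the linearized Hamilton equations, write
$\zeta^\pm=(u\pm u')/2$ for the unstable and stable parts. With the potential
$\varsigma h_1$, linearization about $z=0$ gives
\[
\dot\zeta^\pm=\pm\zeta^\pm\pm\varsigma\delta_0\Sigma(\zeta^++\zeta^-).
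\]
Let $U(\varsigma)$ be the $++$ block of the propagator across $J$. If $\zeta^-$
vanishes initially it remains $O(\delta_0)|\zeta^+|$. So, as $\delta_0\to0$,
\[
e^{-|J|}U(\varsigma)\longrightarrow\mathsf O_{\theta_0}
\exp\left[\theta_0\begin{pmatrix}\varsigma&1\\-1&-\varsigma\end{pmatrix}\right].
\]
The convergence is uniform for bounded complex $\varsigma$, and hence holds in
$C^1$. For $\frac16\le\varsigma\le\frac23$, the exponential is conjugate to the
rotation through $-\theta_0\sqrt{1-\varsigma^2}$, by a matrix smooth in
$\varsigma$ and independent of $\theta_0$. We can therefore fix $\theta_0$ so
that, for all small $\delta_0$ and every $a\ne0$,
\begin{equation}\label{eq:twist}
\frac{d}{d\varsigma}\arg\big(U(\varsigma)a\big)\ge100
\qquad(\tfrac16\le\varsigma\le\tfrac23).
\end{equation}

Fix $r=\sqrt{1-\kappa}$, with $\kappa>0$ so small that $\alpha_*/r$ is within
$3\varepsilon/4$ of $1$. We take $\delta_0$ small, and then $\delta$ much
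smaller. Consider a line of potentials
\begin{equation}\label{eq:line}
V=rh_0+s\tilde h_1+V',\qquad\tfrac15\le s\le\tfrac35,
\end{equation}
where $\|V'\|_*\le2\delta$, $\|\tilde h_1-h_1\|_*\le\delta$, and $\tilde h_1$ is
supported in $J$. Since $\|V-rh_0\|_*=O(\delta_0)$, there is a fold for each $s$.
We claim that its return matrix satisfies
\begin{equation}\label{eq:trace}
\tr P(s)=m\{b\cdot U(\alpha s)a+O(\delta)\},\qquad m=e^{(1+O(\delta))\ell},
\end{equation}
with the error estimated in $C^1$ as a function of $s$. Here $m$, $\alpha$ and
the unit vectors $a,b$ do not depend on $s$.

To prove this, use (\ref{eq:H}) with $h=rh_0+sh_1$, and with cells fitted to $J$,
so that $s$ enters only on $J$. The contraction defining $Y$ is still a
contraction with the weight $e^{\dist(t,J)/2}$. At fixed $(w,\alpha)$, the
$s$-derivatives of $z$ and $D_wz$ are thus $O(e^{-\dist(t,J)/2})$. On $I$ this is
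$O(e^{-\ell/4})$, so the fold point $(w,\alpha)$ moves at a rate
$O(e^{-\ell/4})$. Consequently, along the fold ray,
\begin{equation}\label{eq:local}
\partial_sz=O(e^{-\dist(t,J)/2}),\qquad z=O(\delta+e^{-\dist(t,I)/2}),
\end{equation}
the second estimate coming from the weight $e^{\dist(t,I)/2}$. As $h_1$ is even
in $y$, it follows that the propagator $P_J$ across $J$ is within $O(\delta)$, in
$C^1$, of the one used to define $U(\alpha s)$. We have $\tr P=\tr(P_JQ)$, where
$Q$ is the propagator over the rest of the orbit.

On each of the two arcs between $I$ and $J$, the linearized equation has
coefficient $\mathsf H+O(\delta)$. By the roughness theorem for exponential
dichotomies \cite{coppel}, a change of variables $1+O(\delta)$ splits it into two
blocks, whose propagators over a time $x$ have singular values of order
$e^{\pm(1+O(\delta))x}$. Let $N_1,N_2$ be the expanding propagators over the two
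arcs, and let $B$ be the $++$ block across $I$. In these variables,
\begin{equation}\label{eq:block}
Q=\begin{pmatrix}N_2BN_1&0\\0&0\end{pmatrix}+O(e^{C\delta\ell}).
\end{equation}
In the limiting problem, the kernel of $B$ corresponds to solutions that decay in
both directions. It is one-dimensional at the fold, so $B$ is near a fixed matrix
of rank one.

In fact $B$ is exponentially near a matrix of rank one. The null vector of the
linearization of (\ref{eq:closed}) gives a periodic solution $\zeta$ which is
bounded uniformly in $\ell$, and for which $|\zeta^+(-T)|$ is bounded below.
Boundedness on the two arcs forces $\zeta^+(T)$ and $\zeta^-(-T)$ to be
$O(e^{-\ell/3})$. Hence $B\zeta^+(-T)=O(e^{-\ell/3})$. It now follows from
(\ref{eq:block}) that
\[
Q=m(ab^{\mathsf T}+O(\delta)),\qquad m=\|Q\|=e^{(1+O(\delta))\ell},
\]
with unit vectors $a,b$ in the $+$ subspace.

It remains to control the dependence of $Q$ on $s$. Split $Q=Q_2Q_1$ at a point
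whose distance from $J$ is $x$. Then
\[
\|Q_2\|\,\|Q_1\|\le Ce^{C\delta x}\|Q\|.
\]
For $x\ge\ell/4$ this holds because the left side is $O(e^{(1+C\delta)\ell})$.
For $x<\ell/4$ the short factor is $O(e^{(1+C\delta)x})$, and the block form
bounds the long factor by $Ce^{-(1-C\delta)x}\|Q\|+O(e^{x+C\delta\ell})$. By
(\ref{eq:local}), the $s$-derivative of the coefficient matrix is
$O(\delta e^{-x/2})$ on the arcs and $O(e^{-\ell/4})$ on $I$. Variation of
constants gives $\|\partial_sQ\|=O(\delta)\|Q\|$. So $m,a,b$ and $\alpha$ may be
frozen at one value of $s$, and (\ref{eq:trace}) is proved.

By (\ref{eq:twist}), the function $b\cdot U(\alpha s)a$ changes sign in
$[\frac14,\frac12]$ and has only simple zeros, uniformly in $a$ and $b$.
Therefore \emph{the values of $s$ in (\ref{eq:line}) for which (\ref{eq:tuned})
holds have measure $O(1/m)$, and those in $[\frac14,\frac12]$ have measure at
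least $1/Cm$.}

We now count the coincidences. Take $L=(4-\kappa)\log\omega$, so that
$\mathcal C(L)$ has $N=\omega^{8-2\kappa+o(1)}$ members. By (\ref{eq:sep}), at
most
\begin{equation}\label{eq:ball}
O(\rho^4e^{2L})=N\omega^{-4+o(1)}
\end{equation}
of them pass through any ball of radius $O(\rho)$ in the unit tangent bundle. If
a member returns, it does so after a time at most $L/2$, and
$\rho e^{L/4}\to0$. By (\ref{eq:return}) it then passes within $O(\rho)$ of one
of the $O(e^L)$ closed geodesics of length at most $L/2+1$. By (\ref{eq:ball}),
only $N\omega^{-\kappa+o(1)}$ members do so, and we discard them.

For each remaining $\gamma$, let $E_\gamma$ be the event that
$\|V-rh_0-sh_1\|_*\le\delta$ for some $s\in[\frac14,\frac12]$, and that the fold
satisfies (\ref{eq:tuned}). This event depends only on $W$ within $O(1/\omega)$
of $\gamma$. Put
\[
p_0=\omega^{-4r^2}=\omega^{-4+4\kappa},\qquad p_1=e^{-L}=\omega^{-4+\kappa}.
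\]
Below, $\eta$ denotes an exponent that can be made arbitrarily small by the
choice of $\delta_0$ and $\delta$.

Let $\xi_0,\xi_1$ be the variables belonging to $h_0,h_1$, with $\xi_1$ trimmed
along $\gamma\setminus J$. They are independent, and $\tilde h_1$ is supported in
$J$. By (\ref{eq:reg}), the event
$\|V-rh_0-\xi_1\tilde h_1\|_*\le\delta/2$ is independent of $\xi_1$ and has
probability at least $p_0\omega^{-\eta}$. Since $h_1$ has small cost, the density
of $\xi_1$ on $[\frac14,\frac12]$ is at least $\omega^{-\eta}$. The italicized
estimate gives $\PP(E_\gamma)\ge p_0p_1\omega^{-\eta}$. The number $\mathcal N$
of events that occur therefore satisfies
\begin{equation}\label{eq:mean}
\EE\mathcal N\ge\omega^{3\kappa-\eta}.
\end{equation}

For a second geodesic $\gamma'$, with intervals $I',J'$, put $i=0$ if $I'$ is
close to $\gamma$ and $i=1$ otherwise. Define $j$ in the same way using $J'$.
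Then
\begin{equation}\label{eq:pair}
\PP(E_\gamma\cap E_{\gamma'})\le
\PP(E_\gamma)\,p_0^{\,i}p_1^{\,j}\,\omega^\eta+\omega^{-100}.
\end{equation}
To see this when $j=1$, trim $\xi_1'$ along $\gamma$ as well, and condition on
the component of $W$ orthogonal to it. This fixes $E_\gamma$ and $\xi_0'$. The
potentials for which $E_{\gamma'}$ can hold then lie on a line of the form
(\ref{eq:line}), with $s$ a translate of $\xi_1'$. As the density of $\xi_1'$ is
$O(\Lambda)$, we gain the factor $p_1\omega^\eta$. Next, $E_{\gamma'}$ requires
$\xi_0'\ge r-O(\delta)$. When $i=1$, trimming along $\gamma$ writes $\xi_0'$ as
the sum of a variable independent of $E_\gamma$ and one of variance
$o(\Lambda^{-2})$. The former supplies the factor $p_0\omega^\eta$. The latter
exceeds $\delta$ with probability less than $\omega^{-100}$.

The two events are independent unless $\gamma'$ comes within $\rho$ of $\gamma$
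in $\mathcal M$. The unit vectors based within $\rho$ of $\gamma$ are covered by
$O(L\rho^{-3})$ balls of radius $\rho$, so by (\ref{eq:ball}) there are at most
$N\omega^{-1+o(1)}$ such $\gamma'$. Those with $i=0$ or $j=0$ pass through one of
$O(L)$ balls of radius $O(\rho)$, centred on the vectors $\pm\dot\gamma$ at
integer times. There are at most $N\omega^{-4+o(1)}$ of these.

If $i=j=0$, then $\gamma'$ consists of two arcs of length $L/2+O(1)$ joining two
of the latter balls. Only boundedly many homotopy classes of such arcs join a
given pair of balls. To show this, identify the frame bundle with
$\Gamma\backslash{\rm PSL}_2(\mathbb C)$, and let $g_1,g_2$ be frames over the
centres. An arc determines an element
\[
g_1k\,{\rm diag}(e^{\lambda/2},e^{-\lambda/2})\,k'g_2^{-1}\in\Gamma,
\qquad k,k'=1+O(\rho),\quad\lambda=L/2+O(1).
\]
The quotient of two such elements has trace
\[
2\cosh\tfrac12(\lambda_1-\lambda_2)+O(\rho+\rho^2e^{L/2}),
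\]
and $\rho^2e^{L/2}\to0$. Since $\mathcal M$ is a closed manifold, the traces of
nontrivial elements of $\Gamma$ are bounded away from $\pm2$. The two elements
thus coincide when $|\lambda_1-\lambda_2|$ is small, as required. The two
homotopy classes determine $\gamma'$, so $i=j=0$ for only $O(L^2)$ geodesics.

Summing $p_0^{\,i}p_1^{\,j}$ over the four classes of dependent $\gamma'$ gives,
up to a factor $\omega^{o(1)}$,
\[
N\omega^{-1}p_0p_1+N\omega^{-4}p_1+N\omega^{-4}p_0+1
=\omega^{3\kappa-1}+\omega^{-\kappa}+\omega^{2\kappa}+1.
\]
Hence, by (\ref{eq:pair}),
$\Var\mathcal N\le\omega^{2\kappa+\eta}\,\EE\mathcal N+o(1)$. Taking
$\eta<\kappa/2$ and using (\ref{eq:mean}), we find that
$\Var\mathcal N=o((\EE\mathcal N)^2)$. By Chebyshev's inequality, some $E_\gamma$
occurs with high probability. This completes the proof of (iii), and of the
theorem.

It is instructive to put in numbers, although (\ref{eq:Ac}) is asymptotic and we
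have not estimated its rate of convergence. Suppose that $n=2$, that $\sigma$ is
of order one, and that the curvature radius is $10^4$ times the size of a lump.
Then $A_c\approx30$, which corresponds to $\Phi\sim10^{-7}$. The Kapitsa
criterion would require $A\sim10^4$, or $\Phi\sim10^{-4}$. Both values are far
above the amplitude, at most of order one, at which regions of positive curvature
appear. For general $K<0$, rescaling multiplies $A_c^2$ by $|K|^{3/2}$ and
replaces $\log\omega$ by $\log(\omega|K|^{-1/2})$.

We end with the scope of the result. It confirms the prediction of \cite{dkp}
that random fluctuations create stable photon orbits in a compact hyperbolic
Universe, and it locates their first appearance. The orbits concerned are
exceptional ones. They have length of order $\log\omega$, and they pass through a
rare alignment of lumps which acts as a lens of profile $2\sech^2t$. We have not
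shown that typical photons are stabilized, or that stable orbits exist at every
amplitude above $A_c$, and the intervals of stability may be very short. In three
dimensions we have proved linear stability only. Finally, as in the compact
models discussed in \cite{dkp}, the potential has been taken to be static.

\end{document}
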